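\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\allowdisplaybreaks

\newcommand{\Act}{\mathcal{A}}
\newcommand{\Vis}{\mathcal{N}}
\newcommand{\Proc}{\mathbf{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\FCCS}{\mathrm{CCS}_f}
\newcommand{\trans}[1]{\xrightarrow{\,#1\,}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\pc}{\mathbin{\|}}
\newcommand{\lm}[1]{\mathbin{\lfloor\!\lfloor_{#1}}}
\newcommand{\cm}[1]{\mathbin{|_{#1}}}
\newcommand{\lt}{\mathbin{\triangleleft}}
\newcommand{\rt}{\mathbin{\triangleright}}
\newcommand{\sy}{\mathbin{\diamond}}
\newcommand{\SOS}[2]{\frac{\displaystyle #1}{\displaystyle #2}}

\begin{document}

\title{When Is One Binary Operator Enough to Obtain a Finite Axiomatisation of Parallel Composition?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bisimilarity has no finite equational axiomatisation over CCS, but it has one
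after the left merge and the communication merge are added. Aceto asked whether
a single binary operator can do the work of these two. We show that it can, even
for equations between open terms. More precisely, for every finite set of
actions we classify the de Simone operators $f$ that satisfy
$x \pc y \approx f(x,y)+f(y,x)$. Each of them yields either a finite complete
axiomatisation or no finite ground-complete one, and a simple condition on the
rules tells which. Over the actions $a,\bar a,\tau$ there are $81$ such
operators, of which exactly $14$ yield a finite axiomatisation. These $14$ are
counterexamples to the main theorem of Aceto, Castiglioni, Fokkink,
Ing\'olfsd\'ottir and Luttik (2022). For the other $67$ we prove that theorem
without its assumption on the targets of rules. We also show that two unary
auxiliary operators suffice.
\end{abstract}

\section{Introduction}

This paper settles the following problem, which goes back
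to~\cite[Problem~8]{Aceto03} and is studied in~\cite{ACFIL22}. Throughout, CCS
means the fragment of Milner's calculus~\cite{Mi80} without recursion,
restriction and relabelling.
\begin{equation}
\tag{P}\label{eq:P}
\parbox{0.85\linewidth}{\emph{Is there a single binary operator whose addition
to CCS makes bisimilarity finitely axiomatisable?}}
\end{equation}
The answer is yes. Since the literature points the other way, we recall what has
been published before stating our results.

\subsubsection*{The story of the problem}

Hennessy and Milner~\cite{HM85} axiomatised bisimilarity on closed CCS terms by
means of the expansion law, a schema with infinitely many instances. Bergstra and
Klop~\cite{BK84} replaced the schema by finitely many equations about two
auxiliary operators, the \emph{left merge} and the \emph{communication merge}.
Aceto, Fokkink, Ing\'olfsd\'ottir and Luttik~\cite{AFIL09} showed that, with
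these two operators, the valid equations between open terms have a finite basis
too. On the negative side, Moller~\cite{Mo89,Mo90} proved that some auxiliary
operator is needed, and it was shown in~\cite{AFIL05} that Hennessy's merge,
which is the sum of the two merges, does not suffice.

The closest earlier work is by Aceto, Castiglioni, Fokkink, Ing\'olfsd\'ottir
and Luttik~\cite{ACFIL21,ACFIL22}; it is surveyed in~\cite{AACIL21}. They
consider CCS with one further binary operator $f$, under three assumptions:
\begin{enumerate}
\item $f$ is specified in the de Simone format~\cite{dS85};
\item bisimilarity validates the equation
\begin{equation}
\tag{A}\label{eq:A}
x \pc y \approx f(x,y)+f(y,x)\,;
\end{equation}
\item the target of each rule for $f$ is a variable or a single operator applied
to variables.
\end{enumerate}
Their main theorem asserts that no such $f$ yields a finite ground-complete
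axiomatisation. They conjecture that the third assumption is not needed for
their description of the possible rules for $f$.

\subsubsection*{Our contribution}

We first prove that conjecture (Proposition~\ref{prop:type}). Under the first
two assumptions alone, $f$ is determined by three sets of actions, which record
what its first argument may interleave, what its second argument may interleave,
and which synchronisations are allowed.

Our main result, Theorem~\ref{thm:main}, decides finite axiomatisability for
every such $f$, over every finite set of actions. If the three sets satisfy a
condition that we call \emph{separation}, then there is a finite axiomatisation
that is complete even for open terms. Otherwise there is no finite
axiomatisation, even for closed terms.

Separating operators exist, and they can be specified so that all three
assumptions hold. Thus \eqref{eq:P} has a positive answer, and \emph{the main
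theorem of~\cite{ACFIL22} is false as stated}. The reason is that $f(x,\nil)$ and
$f(\nil,x)$ can act as filters on the initial actions of $x$, and filters can
take the summands of $f(x,y)$ apart. Section~\ref{sec:main} gives a
counterexample that can be checked by hand, and locates the gap in the published
proof. As the gap also affects cases in which the published conclusion is right,
we prove all our negative results from scratch.

Finally, Theorem~\ref{thm:unary} shows that no binary auxiliary operator is
needed at all: two unary de Simone operators give a finite complete
axiomatisation.

We use several known ideas. The description of $f$ by three sets, under the third
assumption, is from~\cite{ACFIL22}. Our axioms for closed terms follow the
pattern of~\cite{BK84}. We distinguish open terms by substituting widely
branching processes and appealing to unique decomposition, as in~\cite{AFIL09}.
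The negative results use Moller's method of finding an invariant of equational
proofs, with witness processes modelled on those of~\cite{Mo89,AFIL05,ACFIL22},
but with a different invariant.

\subsubsection*{Organisation of the paper}

Section~\ref{sec:background} fixes notation, Section~\ref{sec:rules} determines
the possible operators $f$, and Section~\ref{sec:main} states the classification.
Section~\ref{sec:symbolic} characterises the sound equations. The two halves of
the classification are proved in Sections~\ref{sec:positive}
and~\ref{sec:negative}. Section~\ref{sec:unary} treats unary operators, and
Section~\ref{sec:conclusion} lists open questions.

\section{Background}
\label{sec:background}

\subsubsection*{The language $\FCCS$}

Let $\Vis$ be a finite non-empty set of \emph{visible} actions, with an
involution $\alpha\mapsto\bar\alpha$ that has no fixed point, and let
$\Act=\Vis\cup\{\tau\}$. We let $\alpha,\beta$ range over $\Vis$ and
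$\mu,\nu,\gamma,\kappa$ over $\Act$. For $D\subseteq\Vis$ we put
$\bar D=\{\bar\alpha\mid\alpha\in D\}$. The setting of~\cite{ACFIL22} is
$\Vis=\{a,\bar a\}$. The terms of $\FCCS$ are given by
\[
t ::= \nil \mid x \mid \mu.t \mid t+t \mid t\pc t \mid f(t,t)\,,
\]
where $x$ ranges over a countably infinite set of variables. Prefixing binds
strongest and $+$ weakest. We omit trailing $\nil$'s, write $\mu^k$ for $k$
nested prefixes $\mu$, and put $\mu^{\le k}=\mu+\mu^2+\dots+\mu^k$. An empty sum
is $\nil$. For a condition $\varphi$, the expression $[\varphi]\,t$ stands for
$t$ if $\varphi$ holds and for $\nil$ otherwise.

The CCS operators have their usual transition rules. A \emph{de Simone rule} for
$f$ has the form
\[
\SOS{\{x_i\trans{\mu_i}y_i \mid i\in I\}}{f(x_1,x_2)\trans{\mu}t}
\qquad (I\subseteq\{1,2\})\,,
\]
where $x_1,x_2,y_1,y_2$ are distinct, and the target $t$ contains only the
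variables $y_i$ for $i\in I$ and $x_i$ for $i\notin I$, each at most once. When
$f$ is given by such rules, strong bisimilarity $\sim$ is a congruence on closed
terms~\cite{dS85}.

\subsubsection*{Equational logic}

An equation $t\approx u$ is \emph{sound} if $\sigma(t)\sim\sigma(u)$ for all
closed substitutions $\sigma$. We write $\E\vdash t\approx u$ for derivability in
equational logic. A set $\E$ of sound equations is a \emph{complete}
axiomatisation if it derives all sound equations, and a \emph{ground-complete}
one if it derives all sound equations between closed terms. A
\emph{synchronisation tree} is a closed term built from $\nil$, prefixing and
$+$. Bisimilar synchronisation trees are provably equal from the following
axioms~\cite{HM85}:
\[
\begin{array}{ll@{\qquad}ll}
\mathrm{A1} & x+x\approx x & \mathrm{A3} & (x+y)+z\approx x+(y+z)\\
\mathrm{A2} & x+y\approx y+x & \mathrm{A4} & x+\nil\approx x\,.
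\end{array}
\]

\subsubsection*{Processes and unique decomposition}

A \emph{tree} over a set of labels is, inductively, a finite set of pairs
$(\ell,X')$ where $\ell$ is a label and $X'$ is a tree. These pairs are its
\emph{transitions}, and their targets $X'$ are its \emph{derivatives}. Its
\emph{depth} is the length of a longest sequence of transitions. The set $\Proc$
of trees over $\Act$, called \emph{processes}, is the set of synchronisation trees
modulo $\sim$. In it, $\nil$ is the empty set, $+$ is union and
$\mu.p=\{(\mu,p)\}$. For $B\subseteq\Act$ and $D\subseteq\Vis$ put
\begin{equation}
\label{eq:merges}
\begin{aligned}
p\lm{B}q &= \{(\mu,p'\pc q)\mid (\mu,p')\in p,\ \mu\in B\}\,,\\
p\cm{D}q &= \{(\tau,p'\pc q')\mid (\alpha,p')\in p,\ (\bar\alpha,q')\in q,\ \alpha\in D\}\,,\\
p\pc q &= p\lm{\Act}q+q\lm{\Act}p+p\cm{\Vis}q\,.
\end{aligned}
\end{equation}
The last line is the expansion law. The operations $\lm{\Act}$ and $\cm{\Vis}$
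are the left merge and the communication merge.

The structure $(\Proc,\pc,\nil)$ is a commutative monoid, and the words
\emph{product}, \emph{factor} and \emph{divides} refer to it. A process is
\emph{prime} if it is not $\nil$ and is not a product of two processes other than
$\nil$. We use the following known result; see~\cite{Mo89,MM93,LvO05}.

\begin{proposition}
\label{prop:upd}
Every process is a product of primes, and the primes are unique up to their
order.
\end{proposition}

In particular $\pc$ is cancellative, and a prime that divides a product divides
one of its factors.

\begin{lemma}
\label{lem:prime}
\begin{enumerate}
\item If all transitions of $p$ have the label $\mu$, and some derivative of $p$
has no $\mu$-transition, then $p$ is prime.
\item The process $p\pc q$ has at least as many transitions as $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $p=q\pc r$ with $q,r\ne\nil$. Then all transitions of $q$ and $r$
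have the label $\mu$, so they cannot synchronise. Every derivative of $p$
therefore has $q$ or $r$ as a factor, and so has a $\mu$-transition.
(2) The map $(\mu,p')\mapsto(\mu,p'\pc q)$ is injective by cancellation. \qed
\end{proof}

\section{The possible semantics of $f$}
\label{sec:rules}

We call $f$ \emph{admissible} if it is given by de Simone rules, with arbitrary
targets, and Equation~\eqref{eq:A} is sound.

For admissible $f$, every closed term is bisimilar to a synchronisation tree.
This follows by structural induction, because by~\eqref{eq:A} every transition of
$f(p,q)$ is matched by one of $p\pc q$. Hence $f$ induces an operation on
$\Proc$, and this operation determines which equations are sound. When speaking
of the behaviour of a closed term, we identify the term with its process.

\begin{proposition}
\label{prop:type}
If $f$ is admissible, then there are sets $L,R\subseteq\Act$ and
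$S\subseteq\Vis$, with $L\cup R=\Act$ and $S\cup\bar S=\Vis$, such that for all
processes $p,q$
\begin{equation}
\label{eq:type}
f(p,q)=p\lm{L}q+q\lm{R}p+p\cm{S}q\,.
\end{equation}
\end{proposition}

\begin{proof}
Take a rule for $f$, written as in Section~\ref{sec:background}. If
$I=\emptyset$, then $f(\nil,\nil)$ has a transition, contrary to~\eqref{eq:A}. So
$I\ne\emptyset$.

Fix processes $p_1,p_2$. Let $s$ be the process obtained from the target by
substituting $p_i$ for $x_i$ and $y_i$, and let $k$ exceed the depth of $s$. Put
$r_i=\mu_i.p_i+\tau^{k+1}$ for $i\in I$, and $r_i=p_i$ for $i\notin I$. The rule
gives $f(r_1,r_2)\trans{\mu}s$, so $r_1\pc r_2\trans{\mu}s$ by~\eqref{eq:A}. For
each $i\in I$, the latter transition must use the summand $\mu_i.p_i$ of $r_i$.
Otherwise $r_i$ or $\tau^k$ would divide $s$, and $s$ would have depth at least
$k$.

If $I=\{1,2\}$, then the transition is a synchronisation. Thus $\mu=\tau$, the
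actions $\mu_1,\mu_2$ are complementary, and $s=p_1\pc p_2$. If $I=\{1\}$, the
choice $p_2=\nil$ shows that $\mu=\mu_1$. For arbitrary $p_2$ the transition then
cannot be a synchronisation, which would need $\mu=\tau$ and $\mu_1$ visible. So
again $s=p_1\pc p_2$. The case $I=\{2\}$ is symmetric.

Let $L$ and $R$ be the sets of labels of the rules with $I=\{1\}$ and $I=\{2\}$
respectively, and let $S$ be the set of actions $\mu_1$ of the rules with
$I=\{1,2\}$. We have proved~\eqref{eq:type}. Applying~\eqref{eq:A} to
$\mu\pc\nil$ and $\alpha\pc\bar\alpha$ gives $L\cup R=\Act$ and
$S\cup\bar S=\Vis$. \qed
\end{proof}

We call $(L,R,S)$ the \emph{type} of $f$. Conversely, every such triple is the
type of the admissible operator with the rules
\begin{equation}
\label{eq:rules}
\begin{gathered}
\SOS{x_1\trans{\mu}y_1}{f(x_1,x_2)\trans{\mu}y_1\pc x_2}\ (\mu\in L)
\qquad
\SOS{x_2\trans{\mu}y_2}{f(x_1,x_2)\trans{\mu}x_1\pc y_2}\ (\mu\in R)
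\\[1ex]
\SOS{x_1\trans{\alpha}y_1\quad x_2\trans{\bar\alpha}y_2}{f(x_1,x_2)\trans{\tau}y_1\pc y_2}\ (\alpha\in S)\,,
\end{gathered}
\end{equation}
and these rules meet all three assumptions of~\cite{ACFIL22}.

The \emph{mirror image} $(x,y)\mapsto f(y,x)$ of $f$ has type $(R,L,\bar S)$.
Passing to it does not affect finite axiomatisability, so we may always arrange
that $\tau\in L$.

\section{The main theorem and the plan of its proof}
\label{sec:main}

\begin{definition}
A type $(L,R,S)$ is \emph{separating} if
\begin{enumerate}
\item $\tau\in L$ and $L\cap R=\emptyset$, and
\item for every $\alpha\in\Vis$, at least one of $\alpha,\bar\alpha$ belongs to
$S\cap R$.
\end{enumerate}
An admissible operator is \emph{separating} if it or its mirror image has a
separating type.
\end{definition}

\begin{theorem}
\label{thm:main}
For an admissible operator $f$, the following are equivalent.
\begin{enumerate}
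\item Bisimilarity has a finite complete axiomatisation over $\FCCS$.
\item Bisimilarity has a finite ground-complete axiomatisation over $\FCCS$.
\item The operator $f$ is separating.
\end{enumerate}
\end{theorem}

Suppose that there are $m$ complementary pairs of actions. In a separating type,
a pair either lies in $R$, which leaves three choices for its intersection with
$S$, or is split between $L$ and $R$ in one of two ways, each of which leaves two
choices. So, modulo bisimilarity, exactly $2\cdot7^m$ of the $3^{3m+1}$
admissible operators are separating. For $m=1$ this is $14$ out of $81$. Parallel
composition itself, of type $(\Act,\Act,\Vis)$, and Hennessy's merge, of type
$(\Act,\emptyset,\Vis)$, are not separating.

\begin{example}
\label{ex:counter}
Let $f$ have the rules~\eqref{eq:rules} with $L=\{\tau\}$ and $R=S=\Vis$. Then
$f(x,\nil)$ keeps the initial $\tau$-transitions of $x$, and $f(\nil,x)$ keeps
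its initial visible transitions. Both operators of Bergstra and Klop are
definable:
\begin{align*}
x\lm{\Act}y &= f\bigl(f(f(x,\nil),y),\nil\bigr)+f\bigl(\nil,f(y,x)\bigr)\,,\\
x\cm{\Vis}y &= f\bigl(f(f(\nil,x),y),\nil\bigr)\,.
\end{align*}
This makes a finite axiomatisation possible; see
Proposition~\ref{prop:ground}.
\end{example}

\begin{remark}
\label{rem:gap}
The operator of Example~\ref{ex:counter} is among those treated
in~\cite[Section~11]{ACFIL22} (we follow the numbering of the arXiv version).
There it is claimed that, for $q_n=\sum_{i\le n}\alpha.\bar\alpha^{\le i}$ and
$n$ large, proofs from a finite sound axiom system preserve the property of
having a summand bisimilar to $f(\tau,q_n)$. But the sound axiom
\[
x\approx f(x,\nil)+f(\nil,x)
\]
rewrites $f(\tau,q_n)$ into two summands. One has only $\tau$ as an initial
action and the other has only $\alpha$, so neither is bisimilar to
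$f(\tau,q_n)$. The published argument treats only proofs in which no argument of
$f$ is bisimilar to $\nil$. This restriction is justified
in~\cite[Section~6.2]{ACFIL22} when $f$ distributes over $+$ in one argument,
but it is also used in the remaining cases.
\end{remark}

The implication from (1) to (2) in Theorem~\ref{thm:main} is trivial. The other
two rest on a description of the sound equations as equalities between finite
trees (Proposition~\ref{prop:sound}). For separating $f$, we use the filters to
split every term into summands that can be recognised in its tree, and so obtain
a finite basis (Proposition~\ref{prop:complete}). For the other operators, we
show that a certain occurrence of $f$ survives every proof from a given finite
set of axioms, although it may end up inside filters
(Proposition~\ref{prop:negative}).

\section{A symbolic semantics for open terms}
\label{sec:symbolic}

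The construction below is in the spirit of de Simone's formal
hypotheses~\cite{dS85} and of the auxiliary transitions of~\cite{ACFIL22}.

An \emph{atom} $x^\nu$ is a pair of a variable and an action, and stands for a
$\nu$-transition of $x$. A \emph{symbolic label} is a pair $(\mu,M)$, where the
action $\mu$ is in $\Act$ and $M$ is a finite multiset of atoms. A
\emph{symbolic tree} is a tree over symbolic labels. We identify $\mu$ with
$(\mu,\emptyset)$, so that processes are symbolic trees.

We extend $\nil$, $+$, prefixing and the operations~\eqref{eq:merges} to symbolic
trees. The operation $\lm{B}$ keeps the labels $(\mu,M)$ with $\mu\in B$. The
operation $\cm{D}$ combines $(\alpha,M)$ and $(\bar\alpha,M')$, for
$\alpha\in D$, into $(\tau,M+M')$. By induction on depth, $\pc$ is still
commutative with unit $\nil$. We interpret $f$ by~\eqref{eq:type}, and a variable
by
\[
\sem{x}=\{((\nu,\{x^\nu\}),\nil)\mid\nu\in\Act\}\,.
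\]
Every term $t$ now denotes a symbolic tree $\sem{t}$. Structural induction gives
the following fact.
\begin{equation}
\label{eq:visible}
\parbox{0.85\linewidth}{If a transition of $\sem{t}$ has a visible action
$\beta$, then its label is $(\beta,\emptyset)$ or $(\beta,\{x^\beta\})$ for some
$x$.}
\end{equation}
In particular, labels that arise by synchronisation contain only atoms with
visible actions.

Let $\sigma$ be a closed substitution. By recursion on depth, we define a process
$\sigma^*(X)$ for each symbolic tree $X$. It consists of the \emph{instances} of
the transitions of $X$, where the instances of
$((\mu,\{x_1^{\nu_1},\dots,x_k^{\nu_k}\}),X')$ are the pairs
\[
(\mu,\ p_1\pc\cdots\pc p_k\pc\sigma^*(X'))
\quad\text{with}\quad \sigma(x_i)\trans{\nu_i}p_i\ \text{ for all } i\,.
\]
A label $(\mu,M)$ is \emph{enabled} by $\sigma$ if $\sigma(x)$ has a
$\nu$-transition for each $x^\nu$ in $M$. A transition has an instance exactly
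when its label is enabled.

\begin{lemma}
\label{lem:hom}
The map $\sigma^*$ preserves all the operations, and $\sigma^*(\sem{t})$ is the
process of $\sigma(t)$.
\end{lemma}

\begin{proof}
Preservation of $\nil$, $+$ and prefixing is immediate. We treat $\lm{B}$,
$\cm{D}$ and $\pc$ together, by induction on the sum of the depths of the
arguments. Write $p$ and $p'$ for products of derivatives chosen for the atoms of
$M$ and $M'$ respectively.

The transitions of $\sigma^*(X\lm{B}Y)$ are the pairs
$(\mu,p\pc\sigma^*(X'\pc Y))$ with $((\mu,M),X')\in X$ and $\mu\in B$. By
induction the target is $(p\pc\sigma^*(X'))\pc\sigma^*(Y)$, so these are the
transitions of $\sigma^*(X)\lm{B}\sigma^*(Y)$. For $\cm{D}$ we use in the same
way that
$p\pc p'\pc\sigma^*(X'\pc Y')=(p\pc\sigma^*(X'))\pc(p'\pc\sigma^*(Y'))$.
The claims for $\pc$ and $f$ follow. Finally, $\sigma^*(\sem{x})$ is the process
of $\sigma(x)$. \qed
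\end{proof}

\begin{proposition}
\label{prop:sound}
An equation $t\approx u$ is sound if, and only if, $\sem{t}=\sem{u}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hom}, it suffices to find, for any two distinct symbolic trees,
a closed substitution $\sigma$ such that $\sigma^*$ distinguishes them. Let
$\mathcal X$ be the finite set of trees reachable from the two, and let $b$ bound
the number of transitions of each member of $\mathcal X$. For the variables $x$
occurring in the labels and for all $\nu\in\Act$, choose pairwise distinct
integers $k(x,\nu)>b$. Put
\[
\sigma(x)=\sum_{\nu\in\Act}\nu.P_{x,\nu}\,,\qquad\text{where }
P_{x,\nu}=\tau^{\le k(x,\nu)}\,.
\]
By Lemma~\ref{lem:prime}(1), the $P_{x,\nu}$ are distinct primes, and each has
more than $b$ transitions. Each transition of a tree $X\in\mathcal X$ has exactly
one instance, so $\sigma^*(X)$ has at most $b$ transitions. By
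Lemma~\ref{lem:prime}(2), no $P_{x,\nu}$ divides $\sigma^*(X)$.

We show that $\sigma^*(X)=\sigma^*(Y)$ implies $X=Y$ for $X,Y\in\mathcal X$, by
induction on the sum of their depths. Let $((\mu,M),X')\in X$. Its instance is
also the instance of some $((\mu,M'),Y')\in Y$. The multiplicity of $P_{x,\nu}$
in the common target equals the multiplicity of $x^\nu$ in $M$, and also that in
$M'$. So $M=M'$, and cancellation gives $\sigma^*(X')=\sigma^*(Y')$. By induction
$X'=Y'$. Hence $X\subseteq Y$, and the converse inclusion is symmetric. \qed
\end{proof}

\section{Positive result: the case of a separating $f$}
\label{sec:positive}

In this section $f$ has a separating type $(L,R,S)$. Put $T=S\cap R$ and
$U=S\cap L$. Then $R\ne\emptyset$, and $\bar\alpha\in T$ whenever $\alpha\in U$.

The terms $\pi_L(x)=f(x,\nil)$ and $\pi_R(x)=f(\nil,x)$ keep the initial
transitions of $x$ with an action in $L$ and in $R$ respectively. We introduce
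three abbreviations for $\FCCS$ terms:
\[
x\lt y=\pi_L(f(\pi_L(x),y))\,,\quad
x\rt y=\pi_R(f(y,x))\,,\quad
x\sy y=\pi_L(f(\pi_R(x),y))\,.
\]
Since $\tau\in L$ and $L\cap R=\emptyset$, Equation~\eqref{eq:type} gives, for
all symbolic trees $X,Y$,
\begin{equation}
\label{eq:derived}
X\lt Y=X\lm{L}Y+X\cm{U}Y\,,\qquad X\rt Y=X\lm{R}Y\,,\qquad X\sy Y=X\cm{T}Y\,.
\end{equation}

\subsection{Closed terms}

Let $\E_0$ consist of A1--A4 and the following equations, for all
$\mu,\nu\in\Act$ and ${\circ}\in\{\lt,\rt,\sy\}$:
\[
\begin{array}{l@{\quad}l}
\mathrm{F1} & x\pc y\approx f(x,y)+f(y,x)\\
\mathrm{F2} & f(x,y)\approx x\lt y+y\rt x+x\sy y\\
\mathrm{D1} & \nil\circ y\approx\nil\,,\qquad (x+x')\circ y\approx x\circ y+x'\circ y\\
\mathrm{D2} & x\sy\nil\approx\nil\,,\qquad x\sy(y+y')\approx x\sy y+x\sy y'\\
\mathrm{M1} & \mu.x\sy\nu.y\approx[\mu\in T\text{ and }\nu=\bar\mu]\,\tau.(x\pc y)\\
\mathrm{M2} & \mu.x\rt y\approx[\mu\in R]\,\mu.(x\pc y)\\
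\mathrm{M3} & \mu.x\lt y\approx[\mu\in L]\,\mu.(x\pc y)+[\mu\in U]\,(y\sy\mu.x)\,.
\end{array}
\]
These equations are sound by~\eqref{eq:derived}. For M3, note that $\mu\in U$
implies $\bar\mu\in T$, so that $y\sy\mu.x$ consists of all synchronisations of
$\mu.x$ with $y$.

\begin{proposition}
\label{prop:ground}
The finite set $\E_0$ is a ground-complete axiomatisation.
\end{proposition}

\begin{proof}
We show that, for synchronisation trees $p$ and $q$, the terms $f(p,q)$ and
$p\pc q$ are provably equal to synchronisation trees. The proof is by induction
on the sum of the depths of $p$ and $q$.

By D1, D2 and M1--M3, each of $p\sy q$, $p\rt q$ and $p\lt q$ is provably a sum
of terms $\mu.(p'\pc q')$, where $p',q'$ are synchronisation trees with a smaller
sum of depths. The same holds with $p$ and $q$ exchanged. The induction
hypothesis, F2 and F1 now give the claim.

It follows by structural induction that every closed term is provably equal to a
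synchronisation tree. For these, A1--A4 are complete. \qed
\end{proof}

\subsection{Open terms}

A \emph{head} is a context of the form $\mu.[\cdot]$, $x\lt[\cdot]$ or
$x\rt[\cdot]$, where $x$ is a variable. A term is \emph{simple} if it is of one
of the following two kinds, where $N$ is an arbitrary term:
\begin{itemize}
\item a \emph{principal} term $h[N]$, where $h$ is a head;
\item a \emph{synchronising} term $(h[\nil]\sy h'[\nil])\lt N$, where $h,h'$ are
heads that are not both prefixes.
\end{itemize}

Let $\E$ consist of $\E_0$ and the equations below. In O5, $h$ and $h'$ range
over the heads whose variable, if any, is $x$ and $y$ respectively.
\[
\begin{array}{l@{\quad}l}
\mathrm{O1} & x\approx x\lt\nil+x\rt\nil\\
\mathrm{O2} & (x\lt y)\lt z\approx x\lt(y\pc z)\,,\qquad (x\rt y)\rt z\approx x\rt(y\pc z)\\
\mathrm{O3} & (x\lt y)\rt z\approx\nil\,,\qquad (x\rt y)\lt z\approx\nil\\
\mathrm{O4} & ((x\sy y)\lt z)\sy w\approx\nil\,,\qquad w\sy((x\sy y)\lt z)\approx\nil\\
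\mathrm{O5} & h[z]\sy h'[z']\approx(h[\nil]\sy h'[\nil])\lt(z\pc z')\\
\mathrm{O6} & v_1+\dots+v_k+(h[\nil]\sy h'[\nil])\lt z\approx v_1+\dots+v_k\,.
\end{array}
\]
Here O6 stands for all \emph{sound} equations of the displayed form in which
$0\le k\le|\Act|$ and each $v_i$ is $(g[\nil]\sy g'[\nil])\lt z$ or
$x\lt(g[z]+w_i)$, for arbitrary heads $h,h',g,g'$ and variables $x,w_i$. These
equations have bounded size, so there are finitely many of them up to renaming of
variables, and we keep one of each. By Proposition~\ref{prop:sound} they can be
listed effectively.

The equations O1--O5 are sound by~\eqref{eq:derived}. For the first law in O2,
both sides consist of $x\lm{L}(y\pc z)$ together with the synchronisations of $x$,
on actions in $U$, with $y$ or with $z$. For O3, all initial actions of $x\lt y$
lie in $L$ and all those of $x\rt y$ lie in $R$. For O4 and O5, note that
$x\sy y$ has only $\tau$-transitions, and that $\lt$ acts as the left merge on
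such a first argument. For O5, note also that the visible transitions of $h[z]$
are those of $h[\nil]\lm{\Act}z$.

\begin{lemma}
\label{lem:hnf}
Every term is provably equal, from $\E$, to a sum of simple terms.
\end{lemma}

\begin{proof}
We use structural induction. The cases of $\nil$, prefixing and $+$ are trivial,
and O1 handles variables. By F1 and F2, it remains to show that sums of simple
terms are closed under $\sy$, $\rt$ and $\lt$, up to provable equality.

For $\sy$, the laws D1 and D2 reduce the claim to a pair of simple terms. We
apply O4 if one of them is synchronising, M1 if both are prefixed terms, and O5
otherwise. For $\rt$ and $\lt$, the law D1 reduces the claim to a simple first
argument. If that is not a prefixed term, we apply O2 or O3. If it is, we apply
M2 or M3; the summand that M3 introduces with $\sy$ has been dealt with already.
\qed
\end{proof}

By~\eqref{eq:derived}, the principal terms denote the following trees:
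\begin{align*}
\sem{\mu.N} &= \{((\mu,\emptyset),\sem{N})\}\,,\\
\sem{x\rt N} &= \{((\beta,\{x^\beta\}),\sem{N})\mid\beta\in R\}\,,\\
\sem{x\lt N} &= \{((\mu,\{x^\mu\}),\sem{N})\mid\mu\in L\}\\
&\quad\ \cup\{((\tau,\{x^\beta\}+M),Y)\mid\beta\in U,\ ((\bar\beta,M),Y)\in\sem{N}\}\,.
\end{align*}
Call a label $(\tau,M)$ \emph{joint} if $M$ is non-empty and all its atoms have
visible actions. By~\eqref{eq:visible}, the labels in the last line are joint,
whereas those in the first three lines are not. A synchronising term
$(h[\nil]\sy h'[\nil])\lt N$ has at most $|T|$ transitions. Their labels are
joint and do not depend on $N$, and their targets all equal $\sem{N}$.

\begin{proposition}
\label{prop:complete}
The finite set $\E$ is a complete axiomatisation.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sound}, we must derive $t\approx u$ whenever
$\sem{t}=\sem{u}$. We use induction on the depth of this tree. By
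Lemma~\ref{lem:hnf} we may assume that $t$ and $u$ are sums of simple terms. By
symmetry and A1--A4, it is enough to derive $u\approx u+s$ for each summand $s$
of $t$. Note that $\sem{s}\subseteq\sem{u}$.

\smallskip\noindent\textsc{Case $s=h[N]$.}
The tree $\sem{s}$ has a transition $(\ell,\sem{N})$ whose label is not joint.
By the list above, a simple term has a transition with this label only if it is
of the form $h[N']$, with the same head, and the target is then $\sem{N'}$. So
$u$ has a summand $h[N']$ with $\sem{N'}=\sem{N}$. By induction
$\E\vdash N'\approx N$, and hence $\E\vdash u\approx u+s$.

\smallskip\noindent\textsc{Case $s=(h[\nil]\sy h'[\nil])\lt N$.}
For each transition $(\ell,\sem{N})$ of $\sem{s}$, choose a summand $u_\ell$ of
$u$ that has this transition. Let $z$ and the $w_\ell$ be distinct fresh
variables. As $\ell$ is joint, there are two possibilities.
\begin{itemize}
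\item $u_\ell=(g[\nil]\sy g'[\nil])\lt N_\ell$ with $\sem{N_\ell}=\sem{N}$. By
induction $\E\vdash N_\ell\approx N$. Put $v_\ell=(g[\nil]\sy g'[\nil])\lt z$.
\item $u_\ell=x\lt N_\ell$ and $\ell=(\tau,\{x^\beta\}+M)$, where $\beta\in U$
and $((\bar\beta,M),\sem{N})\in\sem{N_\ell}$. Write $N_\ell$ provably as a sum of
simple terms. Since $\bar\beta$ is visible, the latter transition comes from a
principal summand $g[N']$ with $\sem{N'}=\sem{N}$. By induction
$\E\vdash N'\approx N$, so $\E\vdash N_\ell\approx g[N]+N_\ell$. Put
$v_\ell=x\lt(g[z]+w_\ell)$.
\end{itemize}
In both cases $(\ell,\sem{z})\in\sem{v_\ell}$. Therefore the equation
\[
\textstyle\sum_\ell v_\ell+(h[\nil]\sy h'[\nil])\lt z\approx\sum_\ell v_\ell
\]
is sound, and it is one of the equations O6 up to renaming. Substituting $N$ for
$z$ and $N_\ell$ for $w_\ell$ turns each $v_\ell$ into a term provably equal to
$u_\ell$. Thus $\E\vdash\sum_\ell u_\ell+s\approx\sum_\ell u_\ell$, and so
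$\E\vdash u\approx u+s$. \qed
\end{proof}

\section{Negative result: the case of a non-separating $f$}
\label{sec:negative}

The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:negative}
If $f$ is admissible and not separating, then bisimilarity has no finite
ground-complete axiomatisation over $\FCCS$.
\end{proposition}

We may assume that $\tau\in L$. Then we are in one of the following cases.
\begin{description}
\item[(I)] There is an action $\mu\in L\cap R$. We put $K=\{\mu\}$ and
$\kappa=\mu$.
\item[(II)] $L\cap R=\emptyset$, and there is $\alpha\in S$ with
$S\cap\{\alpha,\bar\alpha\}\subseteq L$. We put $K=S\cap\{\alpha,\bar\alpha\}$
and $\kappa=\tau$.
\end{description}

Suppose, towards a contradiction, that $\E$ is a finite ground-complete
axiomatisation, closed under symmetry. We may work entirely with terms that do
not contain $\pc$. Indeed, replacing each $t\pc u$ by $f(t,u)+f(u,t)$ preserves
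soundness and turns proofs into proofs, as observed
in~\cite[Section~6.1]{ACFIL22}. Any two bisimilar closed terms are then connected
by a chain of \emph{steps} from $C[\sigma(t)]$ to $C[\sigma(u)]$, where
$(t\approx u)\in\E$, $\sigma$ is a closed substitution, and $C$ is a closed
context with one hole.

Fix an integer $n$ that exceeds the number of transitions of $\sem{v}$ for every
subterm $v$ of a term in $\E$.

\subsection{The invariant}

An occurrence of a subterm is \emph{exposed} if the path from the root to it
enters only arguments of $+$, first arguments of $f$ and, in case~(I) only,
second arguments of $f$. Each time the path enters an argument of $f$, we call
the other argument a \emph{sibling} of the occurrence.

\begin{lemma}
\label{lem:exposed}
\begin{enumerate}
\item Let $v$ be exposed in a closed term $r$, and let $e$ be the product of its
siblings. If $v\trans{\gamma}v'$ with $\gamma\in K$, then
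$r\trans{\gamma}v'\pc e$.
\item The tree $\sem{t}$ has a transition labelled $(\kappa,\{x^\kappa\})$ if,
and only if, $x$ has an exposed occurrence in $t$. The targets of these
transitions are the products of the trees of the siblings of such occurrences.
\item Let $v$ be a subterm of a term in $\E$. If $\sigma(v)$ has at least $n$
transitions, then $\sem{v}$ has a transition with a label $(\gamma,M)$ that is
enabled by $\sigma$ and has $M\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from~\eqref{eq:type}, since $K\subseteq L$ in both cases and
$K\subseteq R$ in case~(I).

(2) We use induction on $t$. The label $(\kappa,\{x^\kappa\})$ is not produced by
a prefix and, by~\eqref{eq:visible}, not by a synchronisation. A sum inherits it
from both arguments. An $f$-term inherits it from its first argument, since
$\kappa\in L$, and from its second argument exactly when $\kappa\in R$, that is,
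in case~(I). Each such inheritance multiplies the target by the tree of the other
argument of $f$.

(3) The tree $\sem{v}$ has fewer than $n$ transitions, and each one with
$M=\emptyset$ has a single instance. \qed
\end{proof}

In each case we shall define a closed term $w$, and call certain closed terms
$f(r_1,r_2)$ \emph{critical}. The term $w$ will be critical, and being critical
will depend only on the processes of $r_1$ and $r_2$.

\begin{lemma}
\label{lem:invariant}
Consider a step from $C[\sigma(t)]$ to $C[\sigma(u)]$, where both terms are
bisimilar to $w$. If the first has an exposed critical subterm, then so does the
second.
\end{lemma}

This lemma implies Proposition~\ref{prop:negative}. The term $w$ has an exposed
critical subterm, namely itself, whereas a synchronisation tree bisimilar to $w$
contains no occurrence of $f$. So no chain of steps connects the two.

We now prove Lemma~\ref{lem:invariant}. Recall that $\sem{t}=\sem{u}$ by
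Proposition~\ref{prop:sound}. If the root of the exposed critical subterm is a
node of $C$, then the same node is exposed and critical after the step, because
$\sigma(t)\sim\sigma(u)$. Otherwise the hole of $C$ is exposed. If the critical
subterm lies within $\sigma(x)$ for an occurrence of $x$ in $t$, then that
occurrence is exposed in $t$, and the critical subterm is exposed in $\sigma(x)$.
By Lemma~\ref{lem:exposed}(2), $x$ has an exposed occurrence in $u$ too, and we
are done. One possibility remains:
\begin{equation}
\label{eq:remaining}
\parbox{0.85\linewidth}{The hole of $C$ is exposed, and $t$ has an exposed
subterm $f(t_1,t_2)$ such that $f(\sigma(t_1),\sigma(t_2))$ is critical.}
\end{equation}

\subsection{The case $\mu\in L\cap R$}

Choose an action $\nu\ne\mu$, and define
\[
s_i=\nu^{\le i+1}\ \ (0\le i\le n)\,,\qquad p=\mu.s_0\,,\qquad
q=\sum_{i=1}^n\mu.s_i\,,\qquad w=f(p,q)\,.
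\]
By Lemma~\ref{lem:prime}(1), the processes $p,q,s_0,\dots,s_n$ are prime, and
they are pairwise distinct. The derivatives of $w$ are $s_0\pc q$ and the
processes $p\pc s_i$ for $1\le i\le n$. In particular, $s_0\pc q$ is the only
derivative that is divisible by $s_0$. We call $f(r_1,r_2)$ \emph{critical} if
one of $r_1,r_2$ is bisimilar to $p$ and the other to $q$.

Assume~\eqref{eq:remaining}. The argument below is symmetric in the two arguments
of $f$, so let $\sigma(t_1)\sim p$ and $\sigma(t_2)\sim q$. Let $e$ be the
product of the siblings of this critical subterm in $C[\sigma(t)]$. By
Lemma~\ref{lem:exposed}(1), $s_0\pc q\pc e$ is a derivative of $w$, so $e=\nil$.
Thus all these siblings, including those of the hole, are bisimilar to $\nil$.

\smallskip\noindent\emph{A variable in $t_2$.}
By Lemma~\ref{lem:exposed}(3), $\sem{t_2}$ has an enabled label $(\gamma,M)$ with
$M\ne\emptyset$. Choose an atom in $M$, with variable $x$ say. If a sum or an
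$f$-term has a transition whose multiset contains this atom, then so does one of
its arguments, with a multiset included in the former one. We can therefore follow
the atom down to an exposed occurrence of $x$ in $t_2$. Every subterm $v$ on the
path has a transition with an enabled label, and so $\sigma(v)\not\sim\nil$.

Let $d$ be the product of the $\sigma$-instances of the siblings of this
occurrence within $t_2$. We claim that $q$ does not divide $d$. Otherwise $q$
divides $\sigma(v')$ for one such sibling $v'$, and $\sigma(v')$ has a
$\mu$-derivative divisible by $s_1$. Let $v$ be the other argument of the same
occurrence of $f$; it lies on the path. By Lemma~\ref{lem:exposed}(1),
$\sigma(t_2)$ has a derivative divisible by $s_1\pc\sigma(v)$. This is
impossible, since $\sigma(v)\not\sim\nil$ and all derivatives of $q$ are prime.

\smallskip\noindent\emph{A critical subterm in $\sigma(u)$.}
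The $\sigma$-instances of the siblings of our occurrence of $x$ in the whole of
$t$ have the product $d\pc p$. By Lemmas~\ref{lem:exposed}(2) and~\ref{lem:hom},
$x$ has an exposed occurrence in $u$ for which the corresponding product is also
$d\pc p$. As $p$ is prime, one of its siblings $u_2$ satisfies
$\sigma(u_2)\sim p\pc d_1$ for some $d_1$. Let $u_1$ be the other argument of the
occurrence of $f$ to which $u_2$ belongs. Let $d_2$ be the product of the
$\sigma$-instances of the siblings of that $f$-term in $u$. By cancellation,
$d_1\pc d_2$ divides $d$.

Now $\sigma(u_2)\trans{\mu}s_0\pc d_1$. By Lemma~\ref{lem:exposed}(1), the term
$C[\sigma(u)]$ has the derivative $s_0\pc d_1\pc\sigma(u_1)\pc d_2$, which must
be $s_0\pc q$. Hence $d_1\pc\sigma(u_1)\pc d_2=q$. The prime $q$ does not divide
$d_1\pc d_2$, so $d_1=d_2=\nil$ and $\sigma(u_1)\sim q$. Thus
$\sigma(u_2)\sim p$, and we have found an exposed critical subterm of
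$C[\sigma(u)]$. This proves Lemma~\ref{lem:invariant} in case~(I).

\subsection{The case $L\cap R=\emptyset$}

Here $\tau\notin R$, $\alpha\in K$ and $K\cap R=\emptyset$. Define
\[
q=\sum_{i=1}^n\bar\alpha.\tau^i\,,\qquad w=f(\alpha,q)\,.
\]
The process $q$ is prime by Lemma~\ref{lem:prime}(1). The only transition of $w$
with an action in $K$ is $w\trans{\alpha}q$. We call $f(r_1,r_2)$
\emph{critical} if $r_1$ has an $\alpha$-transition and $r_2\sim q$.

Assume~\eqref{eq:remaining}. By Lemma~\ref{lem:exposed}(3), $\sem{t_2}$ has an
enabled label with a non-empty multiset. Its action is $\bar\alpha$, so
by~\eqref{eq:visible} the label is $(\bar\alpha,\{x^{\bar\alpha}\})$ for some
$x$. The tree $\sem{t_1}$ has an enabled label $(\alpha,M)$. Since $\alpha\in S$
and $\tau\in L$, the tree $\sem{t}=\sem{u}$ has a transition with the enabled
label
\[
\ell=(\tau,M+\{x^{\bar\alpha}\})\,.
\]

This label is not produced by a variable or by a prefix. As $\tau\notin R$, it is
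not inherited from a second argument of $f$. So it arises by synchronisation in
an exposed subterm $f(u_1,u_2)$ of $u$, from a label $(\beta,M_1)$ of $\sem{u_1}$
and a label $(\bar\beta,M_2)$ of $\sem{u_2}$, where $\beta\in S$ and
$M_1+M_2=M+\{x^{\bar\alpha}\}$. Both labels are enabled. One of them contains
$x^{\bar\alpha}$, and so has the action $\bar\alpha$ by~\eqref{eq:visible}.
Therefore $\beta\in K$.

Thus $\sigma(u_1)$ has a $\beta$-transition and $\sigma(u_2)\not\sim\nil$. By
Lemma~\ref{lem:exposed}(1), $C[\sigma(u)]$ has a $\beta$-transition whose target
is divisible by $\sigma(u_2)$. This transition must be $w\trans{\alpha}q$. Hence
$\beta=\alpha$ and, since $q$ is prime, $\sigma(u_2)\sim q$. So
$f(\sigma(u_1),\sigma(u_2))$ is an exposed critical subterm of $C[\sigma(u)]$.
This completes the proofs of Lemma~\ref{lem:invariant},
Proposition~\ref{prop:negative} and Theorem~\ref{thm:main}.

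\section{Positive result: two unary operators}
\label{sec:unary}

Filters were the key to Section~\ref{sec:positive}. If initial actions can also
be renamed, then $f$ can be dropped. Fix $a\in\Vis$ and a permutation $\theta$ of
$\Act$ that consists of a single cycle. Consider the unary de Simone operators
$\mathsf c$ and $\mathsf d$ with the rules
\[
\SOS{x\trans{\mu}y}{\mathsf c(x)\trans{\theta(\mu)}y}\ \ (\mu\in\Act)
\qquad\qquad
\SOS{x\trans{\tau}y}{\mathsf d(x)\trans{\tau}y}\,.
\]
The second is a one-step restriction operator of the kind used in~\cite{ABV94}.

\begin{theorem}
\label{thm:unary}
Bisimilarity has a finite complete axiomatisation over CCS extended with
$\mathsf c$ and $\mathsf d$.
\end{theorem}

\begin{proof}
Let $\mathsf c$ and $\mathsf d$ act on symbolic trees through the actions of the
initial labels. They commute with each $\sigma^*$, so Lemma~\ref{lem:hom} and
Proposition~\ref{prop:sound} hold for this language too, with the same proofs.

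Let $\rho_{\mu,\nu}(x)=\mathsf c^j(\mathsf d(\mathsf c^i(x)))$, where $i,j\ge0$
are least with $\theta^i(\mu)=\tau$ and $\theta^j(\tau)=\nu$. This term keeps the
initial $\mu$-transitions of $x$ and renames their action to $\nu$. Note that
$\rho_{\tau,\tau}(x)=\mathsf d(x)$. Put
\[
x*y=\mathsf d(\rho_{\tau,a}(x)\pc\rho_{\tau,\bar a}(y))\,.
\]
The transitions of $X*Y$ are the pairs $((\tau,M+M'),X'\pc Y')$ such that
$((\tau,M),X')\in X$ and $((\tau,M'),Y')\in Y$.

We take as axioms A1--A4, the associativity and commutativity of $*$, the laws
saying that $*$ and each $\rho_{\mu,\nu}$ preserve $\nil$ and $+$ in each
argument, and the following equations. All of them are sound by the descriptions
just given.
\begin{gather*}
\mu.x\approx\rho_{\tau,\mu}(\tau.x)\qquad
\tau.x*\tau.y\approx\tau.(x\pc y)\qquad
\mathsf d(x*y)\approx x*y\\
\rho_{\kappa,\gamma}(\rho_{\mu,\nu}(x))\approx[\kappa=\nu]\,\rho_{\mu,\gamma}(x)\\
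\textstyle \mathsf c(x)\approx\sum_\mu\rho_{\mu,\theta(\mu)}(x)\qquad
x\approx\sum_\mu\rho_{\tau,\mu}(\rho_{\mu,\tau}(x)*\tau.\nil)\\
\textstyle x\pc y\approx\sum_\mu\rho_{\tau,\mu}\bigl(\rho_{\mu,\tau}(x)*\tau.y+\rho_{\mu,\tau}(y)*\tau.x\bigr)
+\sum_\alpha\rho_{\alpha,\tau}(x)*\rho_{\bar\alpha,\tau}(y)\,.
\end{gather*}

A \emph{monomial} is a term
$m=\rho_{\nu_1,\tau}(x_1)*\cdots*\rho_{\nu_k,\tau}(x_k)*\tau.N$, with $k\ge0$ and
$N$ arbitrary. The axioms prove $\mathsf d(m)\approx m$, and they prove the
$*$-product of two monomials equal to a monomial. Call a sum of terms
$\rho_{\tau,\mu}(m)$ \emph{normal}. Variables and prefixed terms are provably
normal. Up to provable equality, normal terms are closed under each
$\rho_{\mu,\nu}$, and hence under $\mathsf c$ and $\mathsf d$. If $t$ is normal,
then $\rho_{\mu,\tau}(t)$ is provably a sum of monomials, so the last axiom gives
closure under $\pc$. Thus every term is provably normal.

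The tree of $\rho_{\tau,\mu}(m)$ consists of the single transition
$((\mu,\{x_1^{\nu_1},\dots,x_k^{\nu_k}\}),\sem{N})$. Two normal terms with the
same tree therefore have the same summands, up to the order of the $*$-factors
and the replacement of $N$ by a term with the same tree. Induction on the depth
of the tree shows that they are provably equal. \qed
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

One binary auxiliary operator is enough for a finite complete axiomatisation of
bisimilarity over CCS, and so are two unary ones. Among the de Simone operators
that satisfy~\eqref{eq:A}, those that suffice are exactly the separating ones.
For this class, finite ground-complete and finite complete axiomatisability
coincide.

Our classification does not cover operators that violate~\eqref{eq:A}, nor
operators in richer formats such as GSOS. We also leave open whether a single
unary de Simone operator can suffice, and what happens for the weak congruences
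considered in~\cite{AACIL21}.

\end{document}
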